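\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}

\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Fix}{Fix}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\grp}[1]{\langle #1\rangle}

\title[Short-word pseudo-Anosovs]{Short-word pseudo-Anosovs from nested semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mangahas proved that every subgroup of the mapping class group of a surface has an element of largest possible support whose length, in any given generating set, is bounded in terms of the surface alone. We give a short proof. It needs only the normal form for pure mapping classes, the Masur--Minsky lower bound on translation length, and a count of intersection points. The element it produces is a positive word in the generators.
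\end{abstract}

\maketitle

\section{Introduction}

Let $\Mod(S)$ be the mapping class group of a surface $S$. An element is \emph{pseudo-Anosov} when none of its nonzero powers fixes a curve. Fujiwara asked whether a subgroup that contains such elements must contain one of uniformly bounded word length \cite[Question 3.4]{Fu1}, and Mangahas showed that it must \cite{Ma}. We give a simpler proof of her theorem, which also shows that the word can be taken \emph{positive}, that is, free of inverses of the generators.

\begin{thm}\label{pa}
There is a constant $K=K(S)$ such that, whenever $\Sigma\subset\Mod(S)$ generates a group containing a pseudo-Anosov, some positive word in $\Sigma$ of length less than $K$ is pseudo-Anosov.
\end{thm}

The main theorem of \cite{Ma} covers all subgroups. It is phrased in terms of Mosher's \emph{active subsurface} $\A(G)$, roughly the smallest subsurface that supports a finite-index subgroup of $G$; Section~\ref{active} gives the definition. We prove it in the same generality.

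\medskip
\noindent\textbf{Theorem~\ref{main}.} (Main Theorem) \emph{There is a constant $K=K(S)$ such that, for every subset $\Sigma\subset\Mod(S)$, some positive word $f$ in $\Sigma$ of length less than $K$ satisfies $\A(f)=\A(\grp{\Sigma})$. Moreover $\A(g)\subset\A(f)$ for all $g\in\grp{\Sigma}$.}
\medskip

As in \cite{Ma}, the theorem comes down to a statement about two elements of the finite-index subgroup $\Gamma<\Mod(S)$ that acts trivially on $H_1(S;\Z/3\Z)$. Write $\Fix(f)$ for the set of curves fixed by $f$.

\begin{prp}\label{pair}
There is a constant $L=L(S)$ such that, for all $a,b\in\Gamma$, some positive word $f$ in $a,b$ of length at most $L$ has $\Fix(f)=\Fix(a)\cap\Fix(b)$.
\end{prp}

If $\Fix(a)=\Fix(b)$, take $f=a$. Otherwise we replace $a,b$ by a pair of the form $a^kb^m,\ a^lb^m$ with bounded exponents. This does not change the set of curves fixed by both elements. It does shrink the semigroup they generate, and we choose the exponents so that the part of $S$ on which \emph{every} element of the semigroup is active becomes strictly larger. That can happen only boundedly often, so we soon reach two elements that fix the same curves. In particular, we never have to decide whether a product of two pseudo-Anosovs is pseudo-Anosov.

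Mangahas instead writes down one word in $a$ and $b$ and verifies it on each component of the active subsurface. For two reducible classes she uses Behrstock's inequality \cite{Be} to find conjugates with filling supports, and then the bounded geodesic image theorem \cite{MM2}. For two pseudo-Anosovs she uses a theorem of Fujiwara \cite{Fu2}, which rests on the hyperbolicity of the curve complex \cite{MM1} and the acylindricity of the action on it \cite{Bo}. None of these results is needed here, and neither is Ivanov's structure theory for subgroups. Among later work, Zalloum \cite{Za} obtains short Morse elements in hierarchically hyperbolic groups, and with them short pseudo-Anosovs, from hierarchical rank rigidity. Fioravanti and Kerr \cite{FK} find short positive loxodromics in graph products.

Several of our ingredients are borrowed. The reduction to two generators follows \cite{Ma}. The argument of Section~\ref{moved} adapts Fathi's proof that composing a pseudo-Anosov with powers of a Dehn twist gives pseudo-Anosovs outside a short interval of exponents \cite{Fa}. The condition we put on the exponents is like the one Watanabe \cite{Wa} uses, together with the tools of \cite{Be,MM2}, to replace the twist by other pure classes. Lemma~\ref{count} is a counting version of Leininger's proof of Behrstock's inequality, recorded in \cite{Ma}. What we add is to run Fathi's argument on a whole semigroup at once, and to induct on nested semigroups.

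\section{Preliminaries}

This section has four parts. The first bounds the length of the chains on which we induct, and the second compares intersection numbers with subsurface projections. The third states the two theorems we rely on. The last translates active subsurfaces into fixed curves.

\subsection{Mapping classes and sets of curves}

Let $S$ be a connected oriented surface of genus $g$ with $p$ punctures; boundary components are treated as punctures. We assume that the complexity $\xi=3g+p-3$ is at least one.\footnote{Nothing is lost. The closed torus has the same curves and mapping classes as the punctured torus. For the annulus relative to its boundary, any nontrivial element of $\Sigma$ serves as $f$. The remaining mapping class groups are trivial.} The group $\Mod(S)$ consists of the isotopy classes of orientation-preserving homeomorphisms that fix each puncture.

A \emph{curve} is an isotopy class of simple closed curves that are essential, meaning that they bound neither a disk nor a once-punctured disk. Two curves \emph{intersect} if their geometric intersection number $i(\cdot,\cdot)$ is positive, and are \emph{disjoint} otherwise. A \emph{multicurve} is a set of pairwise disjoint curves, so it has at most $\xi$ elements. We fix a complete hyperbolic metric of finite area and draw curves as geodesics.

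For $T\subset\Mod(S)$, let $\Fix(T)$ be the set of curves fixed by all elements of $T$. For a set $U$ of curves, let $U^\perp$ be the set of curves disjoint from all members of $U$. Call sets of the form $U^\perp$ \emph{closed}. The next lemma is the usual bound on chains of subsurfaces; compare \cite{Ma,BCG}.

\begin{lmm}\label{chain}
If $U_0^\perp\supsetneq U_1^\perp\supsetneq\dots\supsetneq U_k^\perp$, then $k\le 2\xi$.
\end{lmm}

\begin{proof}
For $1\le j\le k$, choose $y_j\in U_{j-1}^\perp\setminus U_j^\perp$ and a curve $x_j\in U_j$ intersecting $y_j$. Let $F_j$ be a regular neighborhood of $x_1\cup\dots\cup x_j$ together with its complementary disks and once-punctured disks, and let $F_0=\emptyset$. The $F_j$ are nested, so all their essential boundary curves together form a multicurve.

Since $y_j$ is disjoint from $x_1,\dots,x_{j-1}$, it can be isotoped off $F_{j-1}$. Hence $x_j$ cannot be isotoped into $F_{j-1}$. So either $x_j$ intersects a boundary curve of $F_{j-1}$, which then bounds no later subsurface, or $x_j$ lies outside $F_{j-1}$ and is a boundary curve of $F_j$ but of no earlier subsurface. Each of the at most $\xi$ boundary curves accounts for at most one step of each kind.
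\end{proof}

\subsection{Subsurface projection}

A \emph{domain} is an isotopy class of connected essential subsurfaces $X\subset S$, where $X$ either has complexity at least one or is an annular neighborhood of a curve. We write $\del X$ for the multicurve formed by its essential boundary components, each isotopy class counted once. A curve \emph{lies in} $X$ if it can be isotoped into $X$; the curves of $\del X$ do. A multicurve \emph{crosses} $X$ if it cannot be isotoped off $X$, or equivalently if it intersects some curve lying in $X$.

We recall from \cite[Section 2]{MM2} the curve graph $\C(X)$ and the nonempty subset $\pi_X(\mu)\subset\C(X)$ associated to a multicurve $\mu$ crossing $X$.

If $X$ is not an annulus, the vertices of $\C(X)$ are the curves essential in $X$, and edges join distinct curves with the least intersection number possible in $X$. The distance between vertices $u,v$ is at most $2i(u,v)+1$. (This is \cite[Lemma 2.1]{MM1}; in complexity one, where $\C(X)$ is the Farey graph, use the Euclidean algorithm.) Realize the interior of $X$ as a component of $S\setminus\del X$. A \emph{surgery} of an arc of $\mu\cap X$ is a curve, essential in $X$, in the boundary of a regular neighborhood of the union of that arc and the boundary of $X$. A closed component of $\mu\cap X$ is its own surgery. Every component has a surgery, and $\pi_X(\mu)$ is the set of all of them.

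If $X$ is an annulus, pass to the corresponding annular cover of $S$, compactified by its two circles at infinity. The vertices of $\C(X)$ are the arcs joining these circles, up to isotopy fixing endpoints, and the distance between distinct vertices is one more than their interior intersection number. The set $\pi_X(\mu)$ consists of the lifts of $\mu$ that join the two circles.

In both cases $d_X(\mu,\nu)$ denotes the diameter of $\pi_X(\mu)\cup\pi_X(\nu)$. It satisfies the triangle inequality, and $d_{fX}(f\mu,f\nu)=d_X(\mu,\nu)$ for $f\in\Mod(S)$. Put $D=50$.

\begin{lmm}\label{count}
Let $\mu$ be a multicurve crossing a domain $X$.
\begin{itemize}
\item[(a)] The diameter of $\pi_X(\mu)$ is at most $D$.
\item[(b)] If a curve $\gamma$ intersects $\del X$ and $i(\gamma,\mu)\le i(\gamma,\del X)$, then $d_X(\gamma,\mu)\le D$.
\end{itemize}
\end{lmm}

\begin{proof}
In (b), put $n=i(\gamma,\del X)$. We may assume $\gamma\notin\mu$, since otherwise (a) applies.

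Suppose $X$ is not an annulus. If two arcs or curves in $X$ meet at most twice, their surgeries meet at most $12$ times: four times near each crossing and four times near the boundary. The surgeries are therefore within distance $25$, which gives (a). For (b), note that $\gamma\cap X$ has at least $n/2$ arcs, and together they contain at most $n$ points of $\mu$. Some arc thus meets $\mu$ at most twice, and all of $\pi_X(\gamma)\cup\pi_X(\mu)$ is within distance $25$ of a surgery of that arc.

Suppose $X$ is an annulus with core $\beta$. The lifts of $\mu$ are disjoint, which gives (a). For (b), parametrize $\gamma$ by $\R$, with period $n$, so that it meets $\beta$ exactly at integer times. By averaging, $\gamma$ meets $\mu$ at most twice during some interval $(j-1,j+1)$ with $j\in\Z$. Take the lift $\tilde\gamma\in\pi_X(\gamma)$ that crosses the core of the annular cover at time $j$. At times $j\pm1$ it crosses other lifts of $\beta$. Each of these cuts off a hyperbolic half-plane containing one of the two remaining rays of $\tilde\gamma$. An arc of $\pi_X(\mu)$, followed away from the core, never leaves such a half-plane after entering it, so it meets each ray at most once. It therefore meets $\tilde\gamma$ at most four times, and all of $\pi_X(\gamma)\cup\pi_X(\mu)$ is within distance $5$ of $\tilde\gamma$.
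\end{proof}

\subsection{Pure mapping classes}

Recall that $\Gamma$ is the kernel of the action of $\Mod(S)$ on $H_1(S;\Z/3\Z)$. Its elements are \emph{pure}: Thurston's classification \cite{Th} takes the following form for them, with no need to pass to a power.

\begin{thm}[Thurston, Ivanov {\cite[Corollary 1.8]{Iv}}]\label{pure}
Each $a\in\Gamma$ has a representative supported on a disjoint union of domains and preserving each of them. On each non-annular one it is isotopic to a pseudo-Anosov, and on each annular one it is a nonzero power of the Dehn twist.
\end{thm}

We absorb any annulus parallel to the boundary of another of these domains into that domain, and call the resulting pieces the \emph{domains of $a$}. The identity has none.

\begin{thm}[Masur--Minsky]\label{trans}
There is $c=c(S)>0$ such that, if $X$ is a domain of $a\in\Gamma$ and the multicurve $\mu$ crosses $X$, then $d_X(\mu,a^n\mu)\ge c|n|$ for all $n\in\Z$.
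\end{thm}

For non-annular $X$ this is \cite[Proposition 4.6]{MM1} applied to $a|_X$, since $X$ has one of finitely many topological types.\footnote{In complexity one the bound is elementary. Take a Farey edge crossing the axis of a hyperbolic element of $\mathrm{PSL}_2(\Z)$. Its translates along the axis are nested separating edges with no common vertices, so the stable translation length is at least one.} For annular $X$, choose a curve crossing $X$ and no other domain of $a$. Powers of $a$ act on it as powers of the twist, so by \cite[Section 2.4]{MM2} the stable translation length of $a$ on $\C(X)$ is at least one. Hence $a^n$ moves every vertex at least $|n|$.

For the rest of the paper, fix an integer $N>4D/c$.

\begin{cor}\label{fix}
Let $a\in\Gamma$.
\begin{itemize}
\item[(a)] For $n\ne0$, the set $\Fix(a^n)$ consists of the curves crossing no domain of $a$. In particular $\Fix(a^n)=\Fix(a)$, and this set is closed.
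\item[(b)] If $Y$ is any domain with $aY\ne Y$, then $i(\del Y,a^N\del Y)>0$.
\end{itemize}
\end{cor}

\begin{proof}
A curve that can be isotoped off the domains of $a$ is fixed, and any other curve has infinite orbit by Theorem~\ref{trans}. So $\Fix(a^n)=U^\perp$, where $U$ is the set of curves lying in domains of $a$.

In (b), $\del Y$ crosses some domain $X$ of $a$. Otherwise $a$ would have a representative equal to the identity near $\del Y$, and would preserve $Y$. Now $d_X(\del Y,a^N\del Y)\ge cN>D$, so $\del Y\cup a^N\del Y$ is not a multicurve, by Lemma~\ref{count}(a).
\end{proof}

\subsection{Active subsurfaces}\label{active}

We use the definition in \cite{Ma}. The canonical reduction multicurve of a subgroup $H<\Gamma$ is $\sigma(H)=\Fix(H)\cap\Fix(H)^\perp$. The \emph{active subsurface} $\A(H)$ consists of the components of $S\setminus\sigma(H)$, other than pairs of pants, on which some element of $H$ is pseudo-Anosov, together with annuli about the curves of $\sigma(H)$ that bound no such component. For general $G<\Mod(S)$ one sets $\A(G)=\A(G\cap\Gamma)$, and $\A(g)$ means $\A(\grp{g})$. By Corollary~\ref{fix}(a), the pieces of $\A(a)$ for $a\in\Gamma$ are the domains of $a$. One active subsurface is contained in another if each piece of the first can be isotoped into a piece of the second.

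\begin{lmm}\label{dictionary}
Let $G<\Mod(S)$ and $H=G\cap\Gamma$. If $f\in H$ and $\Fix(f)=\Fix(H)$, then $\A(f)=\A(G)$, and $\A(g)\subset\A(f)$ for all $g\in G$.
\end{lmm}

\begin{proof}
The groups $\grp{f}$ and $H$ have the same canonical reduction multicurve. Suppose some element of $H$ is pseudo-Anosov on a complementary component $Q$. Then no curve essential in $Q$ belongs to $\Fix(H)$, which equals $\Fix(f^n)$ for all $n\neq0$. So $f$ is pseudo-Anosov on $Q$ too. Hence $\A(f)=\A(H)=\A(G)$.

For the second claim, pass to a power and assume $g\in H$. No curve fixed by $f$ crosses a domain $X$ of $g$. Applied to the boundary curves of the domains of $f$, this puts $X$ in a domain of $f$ or in a complementary component. In the latter case no curve lying in that component crosses $X$, so $X$ is an annulus parallel to its boundary. Again $X$ can be isotoped into a domain of $f$.
\end{proof}

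\section{The construction}

Section~\ref{word} derives Proposition~\ref{pair} and the Main Theorem from a single replacement step, Proposition~\ref{step}. The two cases of that step occupy Sections~\ref{moved} and~\ref{kept}.

\subsection{Assembling the word}\label{word}

\begin{thm}[Main Theorem]\label{main}
There is a constant $K=K(S)$ such that, for every subset $\Sigma\subset\Mod(S)$, some positive word $f$ in $\Sigma$ of length less than $K$ satisfies $\A(f)=\A(\grp{\Sigma})$. Moreover $\A(g)\subset\A(f)$ for all $g\in\grp{\Sigma}$.
\end{thm}

For $a,b\in\Gamma$, define the closed set
\[
Z(a,b)=\Big(\bigcup_w\Fix(w)\Big)^{\perp},
\]
where $w$ runs over all nonempty positive words in $a$ and $b$. One can think of $Z(a,b)$ as the intersection of the active subsurfaces of all these words.

\begin{prp}\label{step}
Let $a,b\in\Gamma$ with $\Fix(a)\neq\Fix(b)$. After possibly exchanging $a$ and $b$, there are integers $0\le k<l\le 2N$ and $1\le m\le N$ such that some curve of $Z(a^kb^m,a^lb^m)$ intersects a curve fixed by $a$.
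\end{prp}

\begin{proof}[Proof of Proposition~\ref{pair}]
Suppose $\Fix(a)\ne\Fix(b)$, and let $a'=a^kb^m$ and $b'=a^lb^m$ be given by Proposition~\ref{step}. These are nonempty positive words of length at most $3N$. We claim that
\[
\Fix(a')\cap\Fix(b')=\Fix(a)\cap\Fix(b)\qquad\text{and}\qquad Z(a',b')\supsetneq Z(a,b).
\]
A curve fixed by $a'$ and $b'$ is fixed by $b'(a')^{-1}=a^{l-k}$. By Corollary~\ref{fix}(a) it is then fixed by $a$, hence by $b^m$, hence by $b$. This gives the equality. The inclusion holds because positive words in $a',b'$ are positive words in $a,b$. It is strict because no curve of $Z(a,b)$ intersects a curve fixed by $a$.

Replace $(a,b)$ by $(a',b')$, and repeat for as long as the two elements have different sets of fixed curves. By Lemma~\ref{chain} there are at most $2\xi$ replacements. Either member of the final pair fixes exactly the curves fixed by both original elements, and is a positive word in them of length at most $L=(3N)^{2\xi}$.
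\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{pa}]
Let $G=\grp{\Sigma}$, $H=G\cap\Gamma$ and $d=[\Mod(S):\Gamma]$. Let $\Sigma'$ be the set of elements of $H$ that are positive words in $\Sigma$ of length less than $2d$. A standard argument shows that $\Sigma'$ generates $H$ (compare \cite[Lemma 3.4]{SW}). The group $G/H$ has order at most $d$, so each $x\in G/H$ is represented by a positive word $u_x$ of length less than $d$, with $u_1$ empty. By Schreier's lemma, $H$ is generated by the elements
\[
u_x\,s\,u_y^{-1}=(u_x\,s\,u_{y^{-1}})(u_y\,u_{y^{-1}})^{-1},\qquad x\in G/H,\quad s\in\Sigma,\quad y=xs,
\]
and both words in parentheses belong to $\Sigma'$.

Set $f_0=1$. If $\Fix(f_j)\neq\Fix(H)$, some $s\in\Sigma'$ moves a curve fixed by $f_j$. Proposition~\ref{pair} then gives a positive word $f_{j+1}$ in $f_j$ and $s$, of length at most $L$, with $\Fix(f_{j+1})\subsetneq\Fix(f_j)$. These sets are closed, so by Lemma~\ref{chain} we reach, within $2\xi$ steps, an element $f\in H$ with $\Fix(f)=\Fix(H)$. It is a positive word in $\Sigma$ of length less than
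\[
K=2d\,L^{2\xi}=2d\,(3N)^{4\xi^2}.
\]
Lemma~\ref{dictionary} now gives Theorem~\ref{main}. If $G$ contains a pseudo-Anosov, then $\Fix(f^n)=\Fix(H)$ is empty for all $n\ne0$, so $f$ is pseudo-Anosov.
\end{proof}

It remains to prove Proposition~\ref{step}.

\subsection{Pairs that move a domain}\label{moved}

Suppose first that one of the two elements fails to preserve some domain of the other. Name them so that $X$ is a domain of $a$ and $bX\neq X$. Put $\beta=\del X$ and $h=b^N$. Then $a$ fixes each curve of $\beta$, and $i(\beta,h\beta)>0$ by Corollary~\ref{fix}(b). So $h^{-1}\beta$ and all the multicurves $a^nh\beta$ intersect $\beta$, and in particular cross $X$.

Call an integer $n$ \emph{good} if
\[
d_X(h^{-1}\beta,\,a^nh\beta)>2D.
\]
If neither $n$ nor $n'$ is good, then Theorem~\ref{trans} and the triangle inequality give
\[
c\,|n-n'|\le d_X(a^nh\beta,\,a^{n'}h\beta)\le 4D<cN.
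\]
Hence there are two good integers $k<l$ among $0,N,2N$. We show that every curve of $h^{-1}\beta$ belongs to $Z(a^kh,a^lh)$. Since one of these curves intersects $\beta$, this proves Proposition~\ref{step} in the present case, with $m=N$.

Let $\gamma$ be a curve fixed by a word $(a^{n_r}h)\cdots(a^{n_1}h)$, where $r\ge1$ and each $n_j\in\{k,l\}$. We must show that $i(\gamma,h^{-1}\beta)=0$. Put $\gamma_0=\gamma$ and $\gamma_j=a^{n_j}h\gamma_{j-1}$. As $\gamma_r=\gamma_0$, we may read indices modulo $r$. Using $a\beta=\beta$, we have for every $j$
\begin{equation}\label{neighbors}
i(\gamma_j,\,h^{-1}\beta)=i(\gamma_{j+1},\beta)
\qquad\text{and}\qquad
i(\gamma_j,\,a^{n_j}h\beta)=i(\gamma_{j-1},\beta).
\end{equation}
Choose $j$ to maximize $i(\gamma_j,\beta)$. Both numbers in \eqref{neighbors} are then at most $i(\gamma_j,\beta)$. If this maximum were positive, Lemma~\ref{count}(b) would give
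\[
d_X(\gamma_j,\,h^{-1}\beta)\le D\qquad\text{and}\qquad d_X(\gamma_j,\,a^{n_j}h\beta)\le D,
\]
which is impossible because $n_j$ is good. So the maximum is zero, and $i(\gamma,h^{-1}\beta)=i(\gamma_1,\beta)=0$.

\subsection{Pairs that preserve all domains}\label{kept}

Suppose now that each of $a$ and $b$ preserves every domain of the other. Since $\Fix(a)\neq\Fix(b)$, we can name them so that some curve $\alpha$ is fixed by $a$ and moved by $b$. Then $\alpha$ crosses a domain $Y$ of $b$. We show that every curve lying in $Y$ belongs to $Z(b,ab)$. Since one of these curves intersects $\alpha$, this proves Proposition~\ref{step} with $k=0$ and $l=m=1$.

Let $w$ be a nonempty positive word in $b$ and $ab$. Spelled in $a$ and $b$, it contains the letter $b$ some number $q\ge1$ of times. Because $b$ preserves the domains of $a$, it preserves $\Fix(a)$, by Corollary~\ref{fix}(a). So $a$ fixes every curve $b^j\alpha$, and therefore $w^n\alpha=b^{qn}\alpha$ for all $n\ge1$. Also $wY=Y$. If $w$ fixed a curve $\gamma$ crossing $Y$, then Theorem~\ref{trans} would give
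\[
cqn\le d_Y(\alpha,w^n\alpha)\le d_Y(\alpha,\gamma)+d_Y(w^n\gamma,w^n\alpha)=2\,d_Y(\alpha,\gamma)
\]
for all $n\geq1$, which is absurd. So every curve fixed by $w$ is disjoint from every curve lying in $Y$. This completes the proof of Proposition~\ref{step}, and with it the Main Theorem.\qed

\medskip
\noindent\textbf{Remark.} Our word in $a$ and $b$ is selected from a finite list according to how $a$ and $b$ act, whereas \cite{Ma} gives one formula for all pairs. The iteration also raises the exponent in $K$ from $2\xi$ to $4\xi^2$. In return, $K$ depends only on $\xi$, the index $d$ and the translation constant $c$.

\begin{thebibliography}{BCG16}

\bibitem[BCG16]{BCG}
Edgar~A. Bering~IV, Gabriel Conant, and Jonah Gaster, \emph{On the complexity of finite subgraphs of the curve graph}, arXiv:1609.02548.

\bibitem[Beh06]{Be}
Jason Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. \textbf{10} (2006), 1523--1578.

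\bibitem[Bow08]{Bo}
Brian~H. Bowditch, \emph{Tight geodesics in the curve complex}, Invent. Math. \textbf{171} (2008), 281--300.

\bibitem[Fat87]{Fa}
Albert Fathi, \emph{Dehn twists and pseudo-Anosov diffeomorphisms}, Invent. Math. \textbf{87} (1987), 129--151.

\bibitem[FK24]{FK}
Elia Fioravanti and Alice Kerr, \emph{Short positive loxodromics in graph products}, arXiv:2410.06751.

\bibitem[Fuj08]{Fu1}
Koji Fujiwara, \emph{Subgroups generated by two pseudo-Anosov elements in a mapping class group. I. Uniform exponential growth}, Groups of diffeomorphisms, Adv. Stud. Pure Math., vol.~52, Math. Soc. Japan, Tokyo, 2008, pp.~283--296.

\bibitem[Fuj09]{Fu2}
Koji Fujiwara, \emph{Subgroups generated by two pseudo-Anosov elements in a mapping class group. II. Uniform bound on exponents}, arXiv:0908.0995.

\bibitem[Iva92]{Iv}
Nikolai~V. Ivanov, \emph{Subgroups of Teichm\"uller modular groups}, Transl. Math. Monogr., vol.~115, Amer. Math. Soc., Providence, RI, 1992.

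\bibitem[Man13]{Ma}
Johanna Mangahas, \emph{A recipe for short-word pseudo-Anosovs}, Amer. J. Math. \textbf{135} (2013), no.~4, 1087--1116; arXiv:1008.2217.

\bibitem[MM99]{MM1}
Howard~A. Masur and Yair~N. Minsky, \emph{Geometry of the complex of curves. I. Hyperbolicity}, Invent. Math. \textbf{138} (1999), 103--149.

\bibitem[MM00]{MM2}
Howard~A. Masur and Yair~N. Minsky, \emph{Geometry of the complex of curves. II. Hierarchical structure}, Geom. Funct. Anal. \textbf{10} (2000), 902--974.

\bibitem[SW92]{SW}
Peter~B. Shalen and Philip Wagreich, \emph{Growth rates, $Z_p$-homology, and volumes of hyperbolic $3$-manifolds}, Trans. Amer. Math. Soc. \textbf{331} (1992), 895--917.

\bibitem[Thu88]{Th}
William~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

\bibitem[Wat16]{Wa}
Yohsuke Watanabe, \emph{Pseudo-Anosov mapping classes from pure mapping classes}, arXiv:1611.05119.

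\bibitem[Zal23]{Za}
Abdul Zalloum, \emph{Effective flipping, skewering and rank rigidity for cubulated groups with factor systems}, arXiv:2305.16298.

\end{thebibliography}

\end{document}
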